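\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\newcommand{\pf}{\noindent\underline{Proof:} }
\newcommand{\QED}{\par\noindent QED\par\medskip}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\title{Real Seiberg-Witten Theory and Heegaard splittings}
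\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\em Je est un autre.}

(Rimbaud)

\begin{abstract}
\noindent On a three-manifold with an involution one can count the
solutions of the Seiberg-Witten equations that are invariant under an
antilinear lift of the involution. This count is Miyazawa's degree. We
prove a Heegaard splitting formula for it: the degree is the
intersection number of the torus of attaching circles with the real
locus of a symmetric product of the Heegaard surface. The formula holds
for every closed three-manifold with an involution that fixes a
non-empty link, and separately in every real $Spin_c$ structure for
which the count is an integer. Thus real monopole Floer homology and
real Heegaard Floer homology have the same Euler characteristic, up to
sign, in each such structure. For a knot in $S^3$ of arbitrary
determinant, the degrees are, up to sign, the coefficients of an
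explicit Pfaffian, whose square is a value of an Alexander polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}

Following Taubes' treatment of the Casson invariant \cite{T}, Marcolli
\cite{Ma} expressed the Euler characteristic of Seiberg-Witten Floer
homology as an intersection number of moduli spaces attached to the two
sides of a Heegaard splitting. Those moduli spaces were not identified.
For the ordinary equations the problem has since been settled. The
invariant is a torsion \cite{MT}, \cite{Tu}. It can be computed in
symmetric products of surfaces \cite{Do}, \cite{Mk}, \cite{Ng}, and the
Floer groups themselves agree with the Heegaard Floer groups \cite{KLT}.

Much less is known when the manifold carries an involution $\tau$ and
one considers the {\em real} equations of Tian and Wang \cite{TW}. The
count of real solutions is the degree that Miyazawa \cite{Mi} used to
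detect exotic projective planes in $S^4$. It is the Euler characteristic
of Li's framed real monopole Floer homology \cite{Li1}. Guth and
Manolescu \cite{GM} constructed groups $\widehat{HFR}$ from a Heegaard
splitting whose sides are exchanged by $\tau$, and the two theories are
conjectured to be isomorphic; see \cite{LM}. The strongest general
comparison that we know of concerns double branched covers of links in
$S^3$. There the Euler characteristic, {\em summed over all real
$Spin_c$ structures}, is given by the Alexander polynomial at
$\sqrt{-1}$. This is due to Srivastava \cite{Sr} on the Heegaard side
and to Li \cite{Li2} on the monopole side. It determines Miyazawa's
invariant for knots of determinant one, where the sum has a single term.

In this work we determine the individual terms, on an arbitrary
three-manifold. The main result, Theorem \ref{main}, is the formula
\[
\deg(Y,\fs)=\Bigl|\sum_{\bp\in\TT_\alpha\cap\Sym^g(\Sigma)^\tau,\
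\fs(\bp)=\fs}\epsilon(\bp)\Bigr|
=\bigl|\chi\bigl(\widehat{HFR}(Y,\tau,z,\fs)\bigr)\bigr| .
\]
Here $\tau$ fixes a non-empty link, and nothing is assumed about the
homology of $Y$, the quotient $Y/\tau$ or the class of the branch locus.
The only condition on $\fs$ is the one needed to count with signs.
Theorem \ref{knots} turns the formula into a closed expression for the
degrees of any knot in $S^3$, and gives a real analogue of the
Meng-Taubes theorem. We do not prove the conjectured isomorphism of
groups. Our formula concerns absolute values, so it does not compare the
absolute gradings of \cite{LM} and \cite{Sr}, and it neither uses nor
implies the signed sum formula of \cite{Li2}.

The proof starts by taking a connected sum with $T^3$. This doubles the
degree and makes the Heegaard surface homologically essential, so that a
perturbation turns the solutions along it into vortices. Each half of
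the manifold then defines a homology class in an abelian covering of a
symmetric product, and this class is determined by its symmetries.

Several of these ideas have earlier sources. The appearance of vortices
on a neck goes back to \cite{MST}. Donaldson \cite{Do} determined the
invariant of an elementary cobordism by algebraic and symmetry
arguments. Theorem \ref{class} is a version of his argument with local
coefficients, which are what separates the $Spin_c$ structures. The
summand $T^3$ plays the role of a closure in the sense of \cite{KM2}.
Connected sum formulae for real degrees appear in \cite{Mi}, \cite{Ba}.
The analysis uses the standard methods for cylindrical ends \cite{KM}.
We give it in detail because we need it with a real structure and with
signs.

\vspace{.3cm}

\noindent 2020 Mathematics Subject Classification: 57K31, 57R58, 57K18.

\section{Preliminary definitions and notation}

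Consider an oriented Riemannian three-manifold with a $Spin_c$
structure. As in \cite{KM}, the volume form acts on spinors as the
identity. A configuration is a pair $x=(A,\psi)$ of a $Spin_c$
connection and a spinor. We write $\partial_A$ for the Dirac operator
and $F_A$ for half the curvature of the determinant line. The imaginary
1-form $\sigma(\psi,\phi)$ is defined by
$\langle a,\sigma(\psi,\phi)\rangle=\frac12{\rm Re}\langle
a\psi,\phi\rangle$. Given a closed 2-form $\omega$, the equations are
\begin{equation}
\cF(x):=\bigl(*(F_A+i\omega)+\sigma(\psi,\psi),\ \partial_A\psi\bigr)=0.
\label{SW}
\end{equation}
The infinitesimal gauge action is $G_xf=(-df,f\psi)$, where $f$ is an
imaginary function. We have $G_x^*\cF(x)=0$ for all $x$. The extended
Hessian is the formally self-adjoint elliptic operator
\[ \cL_x(\xi,f)=\bigl(D\cF_x\,\xi+G_xf,\ G_x^*\xi\bigr). \]
By the Weitzenb\"ock formula, the value of $|\psi|$ at a maximum is
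bounded, for any solution, in terms of the scalar curvature and
$\sup|\omega|$. A bound on $|\psi|$ gives bounds on all derivatives over
compact sets, up to gauge \cite[\S 5]{KM}.

A {\em real three-manifold} is a closed connected oriented $Y$ with an
orientation preserving involution $\tau$ whose fixed set $C$ is a
non-empty link, and with a base point $z\in C$. The metric is taken
invariant, and $\tau^*\omega=-\omega$. A {\em real $Spin_c$ structure}
is a $Spin_c$ structure with an antilinear isometric involution of the
spinor bundle that covers $\tau$ and respects Clifford multiplication.
Connections and spinors are real if they are invariant. Imaginary forms
are real if they are anti-invariant. A gauge transformation $u$ is real
if $u\circ\tau=\bar u$, and {\em framed} if also $u(z)=1$. The framed
moduli space is the set of real solutions modulo framed gauge
transformations. These act freely, even on reducible solutions.

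Let $u$ be real. Scaling the spinor to zero shows that the spectral flow
of $\cL$ on real sections, from $x$ to $ux$, is that of the Dirac
operator on real spinors. This is the complex spectral flow
$\pm\frac12\langle c_1(\fs)\cup[u],[Y]\rangle$.

\begin{defin}
A real $Spin_c$ structure $\fs$ is {\em even} if
$\langle c_1(\fs)\cup h,[Y]\rangle\in4\ZZ$ for all anti-invariant
$h\in H^1(Y,\ZZ)$. For even $\fs$, choose $\omega$ so that $\cL$ is
invertible on real sections at all real solutions. Give the points of
the framed moduli space relative signs by the parity of the spectral
flow. The {\em degree} $\deg(Y,\fs)$ is the absolute value of the sum of
these signs.
\end{defin}

Such $\omega$ exist by the proof of Lemma \ref{transv} below. In the
Coulomb gauge the equations form a Fredholm section of index zero with
orientable determinant line, and its zero set is compact, also in
one-parameter families. The sum is the Euler number of this section.
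Hence it is independent of the metric and of $\omega$, including the
class $[\omega]$. See \cite{Mi}, \cite{Li1} for this invariant and its
relation to Floer homology. If $c_1(\fs)$ is torsion, then $\fs$ is
even. The round metric gives $\deg(S^3)=1$.

Connected sums are formed at base points. On $S^2$ with a rotation there
is only one real $Spin_c$ structure, and its real gauge transformations
are the $\pm e^f$ with $f$ anti-invariant. Thus every real $Spin_c$
structure on $Y_1\#Y_2$ is uniquely of the form $\fs_1\#\fs_2$. It is
even if $\fs_1$ and $\fs_2$ are.

\section{Extremals and Cylindrical Ends}

We study a manifold $N$ with ends $[0,\infty)\times S$ in two cases,
which we treat together.

\medskip

\noindent{\bf (S)} Here $N=Y_1^\circ\sqcup Y_2^\circ$, where
$Y_i^\circ$ is a real three-manifold punctured at its base point, with a
fixed real $Spin_c$ structure. The surface $S$ consists of two round
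spheres, and $\omega=0$ on the ends. All objects are real. Gauge
transformations equal $1$ on the fixed arcs that run to infinity.

\medskip

\noindent{\bf (V)} Let $T=\RR^2/\ZZ^2$. Let $W$ be obtained from
$T\times[0,1]$ by attaching $g\geq2$ one-handles to $T\times\{1\}$. It
is a cobordism from $T$ to a surface $\Sigma'$ of genus $g+1$. Put
$S=T\sqcup\Sigma'$, and let $N$ be $W$ with cylindrical ends attached.
Both components of $S$ have constant curvature and area one. The closed
form $\omega$ is the area form of $S$ on the ends. We use the unique
$Spin_c$ structure on $W$ with $c_1=0$. No reality condition is imposed.

\medskip

On the ends, $r$ denotes the outward coordinate, and $t=\pm r$ the
coordinate for which $dt\wedge dv_S$ is positive. In case (V), $t$
increases from $T$ towards $\Sigma'$. We let $N_0$ be the complement of
$\{r\geq0\}$, and we assume that the metric is a product for $r\geq-1$.

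\subsection{Deformation Complex}

On $\RR\times S$ the spinor bundle is $E\oplus(E\otimes K_S^{-1})$, where
$dt$ acts as $i$ on $E$. We write $\psi=(\psi_+,\psi_-)$ accordingly.
In a temporal gauge $\partial_A=dt\cdot(\partial_t+\partial^S_A)$, and
$\partial_A^S$ is $\sqrt2(\bar\partial_A+\bar\partial_A^*)$. Put
$\Phi(A,\psi)=\frac12\int_S\langle\partial^S_A\psi,\psi\rangle$. The
equations (\ref{SW}) become a gradient flow with a constraint:
\begin{equation}
\dot x=-\nabla\Phi(x),\qquad
iF_A|_S=\omega-\tfrac12\bigl(|\psi_+|^2-|\psi_-|^2\bigr)dv_S .
\label{flow}
\end{equation}
A solution independent of $t$ is called {\em stationary}. It has
$\partial_A^S\psi=0$, hence $\Phi=0$. Let $\cV$ be the space of
stationary solutions modulo gauge.

\begin{lem}
The gauge group of $S$ acts freely on stationary solutions. The space
$\cV$ is a point in case (S) and $\Sym^g(\Sigma')$ in case (V). At a
stationary solution $w$ we have $\cL_w=J(\partial_t+L_w)$, where $J$ is
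an orthogonal bundle map, $L_w$ is self-adjoint and elliptic, and
$\ker L_w=T_w\cV$.
\label{stat}
\end{lem}

\pf In case (S), positive curvature forces $\psi=0$, and $A$ is the flat
connection. In case (V), $\nabla\Phi=0$ says that
$\bar\partial_A\psi_+=0$, $\bar\partial_A^*\psi_-=0$ and
$\bar\psi_+\psi_-=0$. On each component of $S$ one of $\psi_\pm$
therefore vanishes. Since $c_1=0$, integrating the constraint shows that
$\psi_-=0$ and $\psi_+\not\equiv0$. What remains is the vortex equation
on $E$, which has degree $0$ on $T$ and $g$ on $\Sigma'$. By \cite{Br},
\cite{GP}, its moduli space is regular and is identified with
$\Sym^0(T)\times\Sym^g(\Sigma')$ by the divisor of $\psi_+$.

Write a variation as $(\xi,c,f)$, where $\xi=(b,\phi)$ is tangent to the
configurations on $S$ and $c\,dt$ is the remaining part of the 1-form.
Let $H$ be the Hessian of $\Phi$ and $G$ the infinitesimal gauge action
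on $S$. With $J(b,\phi,c,f)=(*_Sb,\,dt\cdot\phi,\,-f,\,c)$ we find
\begin{equation}
L_w(\xi,c,f)=\bigl(H\xi+Gc-JGf,\ G^*\xi,\ -(JG)^*\xi\bigr).
\label{L}
\end{equation}
The equation $(JG)^*\xi=0$ is the linearized constraint. We have
$HJ=-JH$, and gauge invariance gives $HG=0$ and $(JG)^*G=0$. So $H\xi$,
$Gc$ and $JGf$ are mutually orthogonal. Moreover $G$ is injective; in
case (S) this is because an anti-invariant constant is zero. Thus
$\ker L_w$ consists of the $\xi$ that solve the linearized stationary
equations and satisfy $G^*\xi=0$. In case (S) this forces $\xi=0$. In
case (V) it forces $\phi_-=0$ and leaves the linearized vortex equation.
\QED

From now on we change the signs of $J$ and $L_w$ on the ends where
$r=-t$, so that $\cL_w=J(\partial_r+L_w)$ on all ends.

\subsection{Decay estimate}

\begin{thm}
Every solution on $\RR\times S$ with bounded spinor is gauge equivalent
to a stationary one. Given a bound on the spinor, there are constants
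$\nu>0$ and $C_k$ with the following property. For every solution in a
temporal gauge on a sufficiently long cylinder $[a,b]\times S$ there is
a stationary $w$ such that
\[ \|x(t)-w\|_{C^k}\leq C_k\,e^{-\nu\min(t-a,\,b-t)},\qquad
a+1\leq t\leq b-1. \]
Half-infinite cylinders are allowed. If $x$ is real for an involution
that reverses $[a,b]$, then $w$ can be taken real.
\label{decay}
\end{thm}

\pf Along a solution, $\Phi$ is bounded by the local estimates, and
$\dot\Phi=-\|\nabla\Phi\|^2$. On $\RR\times S$ the energy is therefore
finite. Translates towards either end subconverge to stationary
solutions, so $\Phi$ tends to zero at both ends. Hence $\Phi\equiv0$ and
$\dot x=0$.

It follows by compactness that $x(t)$ is as close as we wish to a
stationary solution, once $t$ is at a sufficiently large fixed distance
from $a$ and $b$. For such $t$, the slice theorem gives a unique
decomposition $x(t)=w(t)+\xi$, with $w(t)$ stationary and $\xi$ small
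and orthogonal to the manifold of stationary solutions. By (\ref{flow})
and (\ref{L}), $L_{w(t)}(\xi,0,0)$ differs from $(\nabla\Phi,0,0)$ by a
pointwise quadratic expression in $\xi$. Since $\xi\perp\ker L_{w(t)}$,
we get $\|\xi\|_{L^2_1}\leq C\|\nabla\Phi\|_{L^2}$. Therefore
\[ |\Phi|\leq C\|\xi\|^2_{L^2_1}\leq C'\|\nabla\Phi\|^2=-C'\dot\Phi . \]
Where $\Phi$ is positive it thus decays exponentially in $t-a$, and
where it is negative it decays exponentially in $b-t$. The same follows
for the energy on $[t-1,t+1]$. Interpolation with the local bounds gives
exponential decay of $\dot x$ and all its derivatives. Now integrate
from the midpoint $t_0$ and take $w=w(t_0)$. On a half-infinite cylinder
take $w$ to be the limit. The last assertion follows from the uniqueness
of $w(t_0)$.
\QED

\subsection{Compactness}

Let $\cM$ be the space of solutions on $N$ with bounded spinor, modulo
gauge. By Theorem \ref{decay} each has a stationary limit, which defines
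a map $\ev:\cM\to\cV$. The supremum of $|\psi|$ is attained either on
$N$ or by the limit, so it is uniformly bounded. Hence the constants in
Theorem \ref{decay} are uniform on $\cM$.

Decrease $\nu$ so that no $L_w$ has a non-zero eigenvalue in
$[-\nu,\nu]$. The operator $G_x^*G_x=d^*d+|\psi|^2$ has a positive lower
bound on $L^2(N)$, since the same is true on $S$. It is therefore
invertible on the Sobolev spaces with weights $e^{\pm\delta r}$ for
small $\delta$. Fix such a $\delta$, with $0<\delta<\nu/100$.

Let $\cB$ be the space of configurations that differ on the ends from a
stationary solution by an element of $L^2_{1,\delta}$, modulo gauge. A
chart at $x$, with limit $w$, is obtained as follows. We let the limit
vary among the stationary solutions $w'$ with $G_w^*(w'-w)=0$, we add
elements of $L^2_{1,\delta}$, and we impose $G_x^*(y-x)=0$ on the
resulting configuration $y$. Local compactness and the uniform decay
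show that $\cM$ is a compact subset of $\cB$.

Since $\cF(y)$ is orthogonal to $G_yf$, the solutions in this chart are
the zeros of
\begin{equation}
(y,f)\mapsto\bigl(\cF(y)+G_yf,\ G_x^*(y-x)\bigr).
\label{ext}
\end{equation}
For a subspace $U\subset T_w\cV$, regarded as a space of sections that
are constant on the ends, write
\[ \cL_x^U:L^2_{1,\delta}\oplus U\to L^2_\delta \]
for the operator given by $\cL_x$. The derivative of (\ref{ext}) is
$\cL_x^{T\cV}$. The operators $\cL_x$ with weights $\delta$ and
$-\delta$ are Fredholm and adjoint to each other, and their indices
differ by $\dim\ker L_w$ \cite{LMc}. Hence
\begin{equation}
{\rm Ind}\,\cL_x^U=\dim U-\tfrac12\dim\cV .
\label{index}
\end{equation}

\subsection{Perturbation}

In case (S), if $H^2(Y_i,\RR)$ has a non-zero anti-invariant part, we
choose $[\omega]\neq\pi c_1(\fs_i)$ on $Y_i$. This excludes reducible
solutions on $Y_i^\circ$. In case (V) there are no reducible solutions.

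\begin{lem}
After adding to $\omega$ a generic exact form $d\eta$ supported in
$N_0$, the operator $\cL_x^{T\cV}$ is onto for all $x\in\cM$, and $\ev$
is transverse to any given submanifold of $\cV$. Thus $\cM$ is a finite
set in case (S), and a closed $g$-manifold in case (V).
\label{transv}
\end{lem}

\pf We work on one component of $N$. Let $x$ be irreducible. By the
Sard-Smale theorem, it suffices to show that the range of $\cL_x^0$ and
the forms $i{*d\eta}$ together span $L^2_\delta$. Suppose that
$(\xi,f)\in L^2_{-\delta}$, with $\xi=(a,\phi)$, annihilates both. Then
$\cL_x(\xi,f)=0$. Applying $G_x^*$ to the first component gives
$G_x^*G_xf=0$, so $f=0$.

On $N_0$ we have $da=0$, hence $\sigma(\psi,\phi)=0$. On the dense open
subset where $\psi\neq0$ this means that $\phi=h\psi$ with $h$
imaginary. The linearized Dirac equation then gives $a=-dh$. On any ball
in $N_0$ write $a=-dh_0$, choosing the constant so that $h_0=h$ on some
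open set. The spinor $\phi-h_0\psi$ is harmonic, so it vanishes on the
ball by unique continuation. Thus $h$ extends smoothly, and $\xi=G_xh$
on $N_0$.

Extend $h$ over the ends so that $\xi'=\xi-G_xh$ has no $dr$ component.
In a temporal gauge, $\xi'$ satisfies
$\|\dot\xi'+D\xi'\|\leq C\|\xi'\|$, where $D$ is zero on forms and is a
fixed self-adjoint Dirac operator on spinors. A solution of such an
inequality that vanishes at one time vanishes at all times
\cite[\S 7.1]{KM}. So $\xi=G_xh$ everywhere, and $h\in L^2_{-\delta}$ by
the lower bound for $G$ on the slices. Now $G_x^*\xi=0$ gives $h=0$.

A reducible solution occurs only on a $Y_i^\circ$ that has no
anti-invariant cohomology in degrees one and two, and it is then unique.
There $\cL_x$ is the sum of $\partial_A$ and an operator on forms. An
element $(a,f)$ of the kernel of the latter has $f=0$ and $a$ closed,
hence exact, so it vanishes as above. Adding $d\eta$ replaces $A$ by
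$A-i\eta$. To first order this changes $\partial_A$ on its kernel by the
quadratic form $\phi\mapsto-2\int\langle i\eta,\sigma(\phi,\phi)\rangle$.
If the kernel is non-zero, unique continuation shows that this form is
non-zero for some $\eta$, and the dimension of the kernel can be
lowered. So $\partial_A$ is invertible for an open dense set of $\eta$.
\QED

In case (V) all of this applies with a parameter. A generic path of
metrics and forms $\omega$, in which the metric on $S$ may also vary,
gives a compact cobordism of moduli spaces with a continuous map to
$\Sym^g(\Sigma')$.

\subsection{Orientation}

\begin{lem}
In case (V) the line bundle $\det\cL^{T\cV}$ is orientable over $\cB$.
The same holds when the metric and $\omega$ vary.
\label{orient}
\end{lem}

\pf Any loop can be deformed into a loop of configurations that are
stationary for $r\geq0$. By separation of variables, the determinant
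line is then that of $\cL_x$ on the compact manifold $W$, with boundary
values in the non-negative spectral subspace of $L_w$.

Split the boundary values into $u_0=(b,\phi_+)$ and $u_1=(\phi_-,c,f)$.
Since $\psi_-=0$, formula (\ref{L}) has the form
$L_w(u_0,u_1)=(P^*u_1,Pu_0)$, and $P^*$ is injective by Lemma
\ref{stat}. Put $V=(PP^*)^{-1/2}P$, so that $VV^*=1$. The non-negative
subspace is $\{u_1=Vu_0\}$, and the negative subspace is
$\{u_0=-V^*u_1\}$. On the latter, $u_1-sVu_0=(1+s)u_1$, which is an
isomorphism for $0\leq s\leq1$. The boundary conditions $u_1=sVu_0$
therefore define a continuous, gauge equivariant family of Fredholm
problems.

At $s=0$ the condition is $\phi_-=c=f=0$. We can now scale to zero the
terms of $\cL_x$ that contain $\psi$, since they are compact. This
leaves the sum of a complex linear Dirac problem and a problem on forms
that does not depend on $x$. Gauge transformations act complex linearly
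on the first and trivially on the second, so they preserve the
orientation.
\QED

\section{Convergence and Gluing}

Let $N_R$ be $N$ with its ends cut off at $r=R$. In case (S), join the
two boundary spheres to obtain the real manifold $X_R=Y_1\#Y_2$, and put
$\cV^\tau=\cV$. In case (V), suppose given an orientation reversing
isometric involution $\tau$ of $S$, with fixed points on both
components. Glue two copies of $N_R$ by $\tau$. This gives a real
manifold $X_R$ whose involution exchanges the copies, and we extend
$\omega$ anti-invariantly. Let $\cV^\tau\subset\cV$ be the closed
$g$-dimensional submanifold of invariant divisors.

Let $\cB^\tau\subset\cB$ and $\cM^\tau\subset\cM$ be the subsets with
limit in $\cV^\tau$, and write $\cL_x^\tau$ for $\cL_x^{T\cV^\tau}$. It
has index zero by (\ref{index}). By Lemma \ref{transv} we may assume
that it is invertible on $\cM^\tau$, which is then finite.

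Given $x\in\cB^\tau$, in a temporal gauge on the ends and with limit
$w$, cut off $x-w$ between $r=R/2-1$ and $r=R/2$. Call the result $x_R$.
It defines a real configuration on $X_R$. In case (V) this uses the
unique antilinear lift of $\tau|_S$ that preserves $w$. The lift is an
involution because $w$ has trivial stabilizer, and it glues the $Spin_c$
structure of $W$ to its conjugate. So $x$ also determines a real
$Spin_c$ structure on $X_R$.

In both cases, real $L^2_1$ sections on $X_R$ are the sections on $N_R$
whose boundary value is fixed by an involution $\Theta$. In case (S),
$\Theta$ exchanges the two spheres. In case (V) it is given by the real
structure. Since it reverses the normal direction, $\Theta$ anticommutes
with $L_w$. Its fixed space in $\ker L_w$ is $T_w\cV^\tau$.

\begin{lem}
If $\cL_x^\tau$ is invertible, then for large $R$ the operator
$\cL_{x_R}:L^2_1\to L^2$ on real sections over $X_R$ has an inverse of
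norm at most $Ce^{2\delta R}$. Over a compact family in $\cB^\tau$ there
is, for large $R$, an isomorphism $\det\cL_x^\tau\cong\det\cL_{x_R}$. It
respects the canonical orientations at any given point where
$\cL_x^\tau$ is invertible.
\label{linear}
\end{lem}

\pf On $N$, the operators $\cL^\tau_{x_R}$ converge in norm to
$\cL^\tau_x$, so they are uniformly invertible. Extend $v\in L^2(N_R)$
by zero and solve $\cL^\tau_{x_R}u=v$ on $N$. Then
$\|u\|\leq Ce^{\delta R}\|v\|_{L^2}$. For $r\geq R$ we have
$(\partial_r+L_w)u=0$. So $u(R)=k+h$, with $k\in T_w\cV^\tau$ and $h$ in
the positive spectral subspace. Let $\beta(r)$ increase from $0$ to $1$
on $[R/2,R/2+1]$, and put
\[ u'=u+\beta(r)\,e^{(R-r)L_w}\Theta h\qquad\hbox{on }N_R. \]
The boundary value $k+h+\Theta h$ is fixed by $\Theta$. Since $\Theta h$
lies in the negative spectral subspace, we have
\[ \|u'\|_{L^2_1}\leq CR^{1/2}e^{\delta R}\|v\|,\qquad
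\|\cL_{x_R}u'-v\|\leq Ce^{(\delta-\nu/2)R}\|v\| . \]
A Neumann series gives a right inverse with the stated bound. It is an
inverse because $\cL_{x_R}$ is self-adjoint.

Over a compact family, add to the domain a finite rank bundle $F$,
mapping to sections supported in a fixed compact set, so that
$\cL^\tau_x$ becomes onto. The same construction gives right inverses
for the enlarged operators on $X_R$. Apply $u\mapsto u'$ to the kernel
on $N$, and remove the error with the right inverse. This gives a map of
kernels, continuous in $x$. As $R\to\infty$, it changes the component in
$F$ and the restriction to any fixed compact set by an amount that tends
to zero. So it is injective, and it is an isomorphism because both
kernels have the rank of $F$. This identifies the determinant lines.
Where $\cL_x^\tau$ is invertible, the canonical orientations are given
by projecting the kernels to $F$, so they agree.
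\QED

\begin{thm}
For large $R$, the set $\cM^\tau$ is in bijection with

(S) the framed moduli space of $(X_R,\fs_1\#\fs_2)$;

(V) the real solutions on $X_R$ modulo all real gauge transformations,
in all real $Spin_c$ structures with $c_1|_W=0$.

\noindent The solution corresponding to $x$ is joined to $x_R$ by a path
along which $\cL$ is invertible.
\label{glue}
\end{thm}

\pf For $x\in\cM^\tau$ we have $\|\cF(x_R)\|\leq Ce^{-\nu R/2}$.
Consider the map (\ref{ext}) on $X_R$, centred at $x_R$. Its non-linear
part is quadratic, and it is bounded as a bilinear map
$L^2_1\times L^2_1\to L^2$ uniformly in $R$. By Lemma \ref{linear} and
the contraction principle, it has exactly one zero in the $L^2_1$ ball
of radius $e^{-3\delta R}$. Moreover $\cL$ is invertible throughout this
ball. The resulting solutions converge to $x$ on compact sets, so
distinct points of $\cM^\tau$ give inequivalent solutions.

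It remains to show that any sequence of real solutions $y$ on $X_R$,
with $R\to\infty$, has a subsequence obtained in this way. The spinors
are uniformly bounded. By Theorem \ref{decay}, on the neck $y$ is within
$Ce^{-\nu r}$ of a real stationary solution $w_y$. Cutting off at
$r=R/2$ gives $y'\in\cB^\tau$ with
$\|\cF(y')\|_{L^2_\delta}\leq Ce^{-\nu R/4}$. By the uniform decay, a
subsequence of the $y'$ converges in $\cB^\tau$ to some $x\in\cM^\tau$,
with limit $w$. Since $\cL_x^\tau$ is invertible, the inverse function
theorem shows that the distance from $y'$ to $x$ in the chart at $x$ is
$O(e^{-\nu R/4})$.

Thus there is a gauge transformation on $N_R$ that brings $y$ within
$O(e^{-\nu R/5})$ of $x_R$ in $L^2_1$. The classes of $w_y$ and $w$ in
$\cV^\tau$ are equally close. So on the part of $X_R$ within distance
$2$ of the middle slice there is a real isomorphism with the same
property. On $R-2\leq r\leq R-1$, the quotient of the two moves $w$ by
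$O(e^{-\nu R/5})$. As the gauge action at $w$ is free, with $G$ bounded
below, this quotient is $e^h$ with $\|h\|_{L^2_2}=O(e^{-\nu R/5})$.
Cutting off $h$, we obtain a real isomorphism on all of $X_R$, framed in
case (S), after which $\|y-x_R\|_{L^2_1}=O(e^{-\nu R/5})$.

Finally, $G_{x_R}^*G_{x_R}$ has a positive lower bound independent of
$R$. The implicit function theorem therefore gives a further gauge
transformation, of the same size, that achieves $G_{x_R}^*(y-x_R)=0$.
Now $y$ lies in the ball where the solution is unique.
\QED

We give $T^3=T\times\RR/2\ZZ$ the involution
$(\theta_1,\theta_2,t)\mapsto(\theta_1,-\theta_2,-t)$. Let $\fs_0$ be
the real $Spin_c$ structure in which $E$ is trivial, with complex
conjugation.

\begin{corol}
If $\fs$ is even, then $\deg(Y\#T^3,\fs\#\fs_0)=2\deg(Y,\fs)$.
\label{sum}
\end{corol}

\pf Apply case (S) with even structures. By Lemma \ref{linear}, the
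determinant line is orientable for each $Y_i^\circ$. Let $n(Y_i)$ be the
absolute value of the signed count on $Y_i^\circ$. Theorem \ref{glue}
and Lemma \ref{linear} give $\deg(Y_1\#Y_2)=n(Y_1)n(Y_2)$. Taking
$Y_1=Y_2=S^3$ gives $n(S^3)=1$. Taking only $Y_2=S^3$ then gives
$n=\deg$. So the degree is multiplicative.

On the flat $T^3$ take $\omega=d\theta_1\wedge d\theta_2$. A solution
pulls back to a bounded solution on $\RR\times T$, which is stationary
by Theorem \ref{decay}. So there is exactly one real solution up to real
gauge transformations, and $\psi_+$ is a non-zero constant. It is
non-degenerate because $L_w$ is invertible. It gives two points of the
framed moduli space, with the same sign. Hence $\deg(T^3,\fs_0)=2$.
\QED

\section{The Degree as an Intersection Number}

From now on we are in case (V). Let $\tilde\cV$ be the quotient of the
stationary solutions by those gauge transformations of $S$ that extend
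over $W$. It is a regular covering of $\cV$, with group
\[ \Lambda=H^1(S,\ZZ)/H^1(W,\ZZ)\cong H^2(W,S,\ZZ)\cong H_1(W,\ZZ)
\cong H_1(T,\ZZ)\oplus\ZZ^g . \]
When a divisor traces a cycle in $\Sigma'$, the vortex returns to itself
through a gauge transformation in the Poincar\'e dual class. So
$\tilde\cV$ is the connected covering given by the surjection
$\pi_1(\Sym^g\Sigma')=H_1(\Sigma',\ZZ)\to H_1(W,\ZZ)$.

Topologically, a point of $\tilde\cV$ is a divisor $D$ together with an
extension over $W$ of the boundary $Spin_c$ structure that has
$E={\mathcal O}(D)$. The extension is taken up to isomorphism relative
to the boundary. This description shows that $\tilde\cV$ does not depend
on the metric, and that orientation preserving diffeomorphisms of $W$
act on it.

The limit defines a map $\cB\to\tilde\cV$. Its fibres are connected,
being quotients of affine spaces. By Lemmas \ref{transv} and
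\ref{orient}, the moduli space $\cM$ gives a class
\[ m\in H_g(\tilde\cV,\ZZ), \]
defined up to one overall sign.

Given $\tau$ as in the previous section, a {\em real component} is a
connected component $Q$ of the preimage of $\cV^\tau$ in $\tilde\cV$. It
is a properly embedded $g$-manifold, and it determines a real $Spin_c$
structure on $X=X_R$.

\begin{prop}
Let $\fs'$ be an even structure on $X$ with $c_1|_W=0$. The real
components $Q$ that determine $\fs'$ are orientable, and they can be
oriented so that
\[ \deg(X,\fs')=2\,\Bigl|\sum_Q m\cdot Q\Bigr| . \]
\label{count}
\end{prop}

\pf Over $\cB^\tau$ we have
$\det\cL^{T\cV}\cong\det\cL^\tau\otimes\det(T\cV/T\cV^\tau)$. The left
hand side is oriented by Lemma \ref{orient}, and $\cV$ is oriented. So
orienting $\det\cL^\tau$ is the same as orienting $T\cV^\tau$. At a
point of $\cM^\tau$, comparison with the canonical orientation of
$\det\cL^\tau$ gives the local intersection number of $\cM$ and
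$\cV^\tau$, up to a universal sign.

Loops in $Q$ lift to loops in $\cB^\tau$. Since $\fs'$ is even, Lemma
\ref{linear} shows that they preserve the orientation. Next join the
finitely many points of $\cM^\tau$ over $Q$ by paths in $\cB^\tau$. By
Lemma \ref{linear} and Theorem \ref{glue}, the relative signs of the
glued solutions are their relative intersection signs. So these
solutions contribute $\pm m\cdot Q$. They are irreducible, hence each
gives two framed solutions of the same sign.
\QED

\subsection{Invariance}

The space of metrics and forms allowed in case (V) is connected. The
cobordisms of Section 3.3, oriented by Lemma \ref{orient}, show that
$\pm m$ is independent of these choices. In particular,
\begin{equation}
\varphi_*m=\pm m
\label{inv}
\end{equation}
for every orientation preserving diffeomorphism $\varphi$ of $W$. We
show that this determines all the numbers $m\cdot Q$, up to a common
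factor.

Let $\alpha_1,\dots,\alpha_g\subset\Sigma'$ be the belt circles of the
handles, and put $\TT_\alpha=\alpha_1\times\dots\times\alpha_g\subset\cV$.
The construction of Ozsv\'ath and Szab\'o \cite[\S 2.6]{OS} lifts this
torus to $\tilde\cV$, as follows. Take a gradient-like vector field on
$W$ with one zero in each handle, equal to $\partial_t$ away from the
handles. For $\bp\in\TT_\alpha$, remove a neighbourhood $B_i$ of the
trajectory from the $i$-th zero to the point of $\bp$ on $\alpha_i$. On
the complement, the vector field defines a $Spin_c$ structure with a
unit spinor. Along the boundary, identify this spinor with the
normalized canonical section of ${\mathcal O}(\bp)$. The obstruction to
extending over $B_i$ is a Chern number on the sphere $\partial B_i$. It
is the same for all $i$. The sum of the obstructions is the difference
of the values of $c_1$ on $\Sigma'$ and $T$, which is zero. So the
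extension exists, and it is unique because $H^2(B_i,\partial B_i)=0$.
This defines a continuous lift $\bp\mapsto\tilde\bp$. Let
$a\in H_g(\tilde\cV,\ZZ)$ be the class of the lifted torus.

A character $\rho:\Lambda\to U(1)$ defines local systems on $\Sigma'$
and $\cV$. Each $u\in H_g(\tilde\cV,\ZZ)$ has an image
$u_\rho\in H_g(\cV,\rho)$. Let $e_1,e_2\in H_1(T,\ZZ)$ be the classes of
the coordinate circles. We call $\rho$ {\em generic} if
$\rho(e_2)\neq\pm1$.

\begin{thm}
There is an integer $n_g$, whose absolute value depends only on $g$,
such that $m_\rho=n_g\,a_\rho$ for every generic $\rho$.
\label{class}
\end{thm}

\pf For generic $\rho$, the only homology of $\Sigma'$ is
$V=H_1(\Sigma',\rho)$, of dimension $2g$. It carries a non-degenerate
skew-Hermitian intersection form. By transfer, $H_*(\cV,\rho)$ is the
space of coinvariants of the symmetric group in
$H_*(\Sigma',\rho)^{\otimes g}$. Thus $H_g(\cV,\rho)=\bigwedge^gV$. A
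product of curves represents their exterior product, and the
intersection form on $\bigwedge^gV$ is given by determinants, up to a
fixed sign.

The curves $\alpha_i$ have trivial holonomy, and after a choice of lifts
they define mutually orthogonal isotropic classes in $V$. These are
linearly independent, because
$H_2(\Sigma',\bigcup\alpha_i;\rho)\cong
H^0(\Sigma'\setminus\bigcup\alpha_i,\rho)=0$. We choose the lifts so
that $a_\rho=\alpha_1\wedge\dots\wedge\alpha_g$.

{\bf Claim 1:} We have $m_\rho=c(\rho)\,a_\rho$ for some $c(\rho)\in\CC$.

Let $\mu\subset\Sigma'$ be a simple closed curve that bounds a disc in
$W$. The twist along this disc acts trivially on $\Lambda$. Up to a
scalar, it acts on $V$ by $v\mapsto v\pm\langle v,\mu\rangle\mu$. Hence,
up to a scalar, it acts on $\bigwedge^gV$ by $1\pm\mu\wedge\iota_\mu$,
where $\iota_\mu$ is the contraction with $\langle\cdot,\mu\rangle$. The
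operator $\mu\wedge\iota_\mu$ is nilpotent, so (\ref{inv}) gives
\[ \mu\wedge\iota_\mu m_\rho=0 . \]
We apply this to the $\alpha_i$ and to their band sums, with bands in
$T\times\{1\}$. A band sum of $\alpha_i$ and $\alpha_j$ has class
$\alpha_i+s\alpha_j$ with $|s|=1$. Letting the band run once more around
$e_2$ replaces $s$ by $s\rho(e_2)$. Therefore
\[ \bar s\,\alpha_i\wedge\iota_{\alpha_j}m_\rho
+s\,\alpha_j\wedge\iota_{\alpha_i}m_\rho=0 \]
for two values of $s$ whose ratio is not real. It follows that
$\alpha_i\wedge\iota_{\alpha_j}m_\rho=0$ for all $i$ and $j$. An element
of $\bigwedge^{g-1}V$ whose products with $g$ independent vectors vanish
is zero. So $\iota_{\alpha_j}m_\rho=0$ for all $j$. The span of the
$\alpha_j$ is its own orthogonal complement, and the claim follows.

{\bf Claim 2:} The function $c$ is given by an element of $\ZZ[\Lambda]$.

Fix $k\in\{1,2\}$. Take a loop that crosses $\alpha_i$ once and misses
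the other $\alpha_j$. Let $b_i$ be its commutator with a loop in the
class $e_k$ that misses all the $\alpha_j$. Then
$\langle\alpha_j,b_i\rangle=\delta_{ij}(\rho(e_k)-1)$, up to a sign and
the value of $\rho$ on a fixed element. The singular torus
$b_1\times\dots\times b_g$ lifts to $\tilde\cV$, and its equivariant
intersection number with $m$ lies in $\ZZ[\Lambda]$. So there are
$p_k\in\ZZ[\Lambda]$ with $(\rho(e_k)-1)^gc(\rho)=\rho(p_k)$. Generic
characters are dense, hence $(e_2-1)^gp_1=(e_1-1)^gp_2$. Unique
factorization in $\ZZ[\Lambda]$ shows that $(e_2-1)^g$ divides $p_2$.

{\bf Claim 3:} The element $c$ is an integer.

Consider the orientation preserving diffeomorphisms of $T$ that are the
identity near the feet of the handles. They extend to diffeomorphisms
$\varphi$ of $W$ that preserve the vector field and fix the handles. So
$\varphi_*a=a$. By (\ref{inv}) and density, $\varphi_*c=\pm c$. The
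support of $c$ is thus a finite subset of $\Lambda$ invariant under all
these $\varphi$.

Dragging one foot of the $i$-th handle around $e_1$ sends
$(h,k)\in H_1(T,\ZZ)\oplus\ZZ^g$ to $(h\pm k_ie_1,k)$. Dehn twists act
on the elements $(h,0)$ through $SL_2(\ZZ)$. So every non-zero element
of $\Lambda$ has an infinite orbit, and $c$ is supported at zero.
\QED

\subsection{Heegaard Splittings}

Let $(Y,\tau,z)$ be a real three-manifold, and let $\ell$ be the number
of components of $C$. There is a Heegaard splitting
$Y=U\cup_\Sigma\tau U$, with $C\subset\Sigma$ \cite[\S 3]{GM}. For
example, exchanging the coordinates of $\CC^2$ gives one of genus one
for $S^3$. By connected sums with this example, we may assume that the
genus satisfies $g>\ell$.

Let $\alpha_1,\dots,\alpha_g\subset\Sigma\setminus z$ bound a complete
system of discs in $U$. Let $\cR$ be the $g$-manifold of invariant
divisors in $\Sym^g(\Sigma\setminus z)$. After a small isotopy,
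$\alpha_i$ is transverse to $C$ and to all $\tau\alpha_j$, and
$\TT_\alpha$ is transverse to $\cR$. The points of $\TT_\alpha\cap\cR$
are called {\em generators}.

Form $X=Y\#T^3$, at $z$ and at a fixed point of $T\times\{1\}$. Then
$X=W\cup\tau W$, where $W$ is the boundary connected sum of $U$ and
$T\times[0,1]$, and $\Sigma'=\Sigma\#T$. For a generator $\bp$, the
point $\tilde\bp$ determines a real $Spin_c$ structure on $X$. On the
summand $T^3$ it is given by the vector field $\partial_t$. So it has
the form $\fs(\bp)\#\fs_0$, and this defines $\fs(\bp)$. Thus $\fs(\bp)$
is obtained by carrying out the construction of \cite{OS} symmetrically
on the two handlebodies, as in \cite{GM}.

\begin{lem}
If $\fs(\bp)=\fs(\bq)$, there are paths from $\bp$ to $\bq$ in
$\TT_\alpha$ and in $\cR$ that are homotopic in
$\Sym^g(\Sigma\setminus z)$.
\label{disc}
\end{lem}

\pf Two adjacent points of a divisor on $C\setminus z$ can be merged and
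turned into a conjugate pair, and conjugate pairs move freely. So the
components of $\cR$ are distinguished by the parities of the numbers of
points on the components of $C$. Since $g>\ell$, every component
contains a divisor with a conjugate pair. By moving this pair we obtain
loops in $\cR$ that trace any cycle $\gamma+\tau\gamma$, and any circle
of $C$ not containing $z$. These cycles generate the invariant part of
$H_1(\Sigma,\ZZ)$, as one sees from the invariant cycles on an
equivariant spine of $\Sigma\setminus z$.

The structures $\fs(\bp)$ and $\fs(\bq)$ differ by a line bundle with a
real structure. It has a real section that vanishes along the
trajectories through $\bp$ and $\bq$, taken with opposite signs. If the
bundle is trivial, this section is a function $h:Y\to\CC$ with
$h\circ\tau=\bar h$. Since $h$ is real on $C$, the parities of $\bp$ and
$\bq$ agree. So there is a path $\gamma_\cR$ from $\bp$ to $\bq$ in
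$\cR$. Choose also a path $\gamma_\alpha$ in $\TT_\alpha$, and regard
both as 1-chains in $\Sigma$.

Let $\gamma$ be the preimage under $h|_\Sigma$ of a generic ray from the
origin. It is a 1-chain from $\bp$ to $\bq$. The chain $\tau\gamma$ is
the preimage of the conjugate ray, so it is homologous to $\gamma$.
Hence the class of $\gamma_\cR-\gamma$ is invariant, and we can make it
zero by changing $\gamma_\cR$. The preimage of the ray in $U$ shows that
$\gamma_\alpha-\gamma$ bounds in $U$. So its class is a combination of
the $\alpha_i$, and we can make it zero by changing $\gamma_\alpha$. The
lemma follows, since
$\pi_1(\Sym^g(\Sigma\setminus z))=H_1(\Sigma,\ZZ)$.
\QED

Orient $\TT_\alpha$, and transport a local orientation of $\cR$ along
the path of Lemma \ref{disc}. The local intersection numbers at $\bp$
and $\bq$ then define a relative sign $\epsilon(\bp)\epsilon(\bq)$. This
is the parity of the Maslov index of a Whitney disc between $\TT_\alpha$
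and $\cR$. For an admissible diagram it is therefore the relative mod 2
grading of the complex that defines $\widehat{HFR}(Y,\tau,z,\fs)$ in
\cite{GM}.

\begin{thm}
Let $(Y,\tau,z)$ be any real three-manifold, with a splitting as above,
and let $\fs$ be an even real $Spin_c$ structure. The relative signs of
the generators with $\fs(\bp)=\fs$ do not depend on the paths, and
\[ \deg(Y,\fs)=\Bigl|\sum_{\fs(\bp)=\fs}\epsilon(\bp)\Bigr| . \]
In particular, $\deg(Y,\fs)=|\chi(\widehat{HFR}(Y,\tau,z,\fs))|$.
\label{main}
\end{thm}

\pf We first pass from local coefficients to single real components.

\begin{lem}
For every oriented real component $Q$ we have $m\cdot Q=n_g\,a\cdot Q$.
\label{fourier}
\end{lem}

\pf The component $Q$ covers a component $Q_0$ of $\cV^\tau$, with group
$K$ equal to the image of $\pi_1(Q_0)$ in $\Lambda$. Let
$\kappa:K\to\{\pm1\}$ describe the action on the orientation of $Q$. If
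a character $\rho$ of $\Lambda$ extends $\kappa$, then the closed
manifold $Q_0$ has a fundamental class with coefficients in $\rho$. Put
$u=m-n_ga$. The intersection of $u_\rho$ with this class is the finite
sum
\[ \sum_{h\in\Lambda/K}(u\cdot hQ)\,\rho(h). \]
By Theorem \ref{class}, the sum vanishes if $\rho$ is generic.

Let $\theta:\Lambda\to\ZZ$ be the homomorphism that vanishes on
$H_1(U,\ZZ)$ and on $e_1$, with $\theta(e_2)=1$. On $H_1(\Sigma',\ZZ)$
it is anti-invariant. A loop in $Q_0$ traces an invariant cycle, so
$\theta(K)=0$. Hence $\rho\,e^{is\theta}$ also extends $\kappa$, and it
is generic for small $s\neq0$. By continuity, the sum vanishes for all
$\rho$ that extend $\kappa$. Fourier inversion on $\Lambda/K$ gives
$u\cdot Q=0$.
\QED

Now apply Proposition \ref{count} to $\fs'=\fs\#\fs_0$. The lifted torus
meets the real components that determine $\fs'$ exactly in the points
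$\tilde\bp$ with $\fs(\bp)=\fs$. We may take the paths and the homotopy
of Lemma \ref{disc} to avoid the disc used for the connected sum, so
that they lie in $\cV$. The path in $\cR$ then lifts to a path from
$\tilde\bp$ to $\tilde\bq$. So all these points lie in one real
component $Q$. Since $Q$ is orientable, the relative signs are well
defined, and $a\cdot Q=\pm\sum\epsilon(\bp)$. The other components that
determine $\fs'$ have zero intersection with $a$. Corollary \ref{sum},
Proposition \ref{count} and Lemma \ref{fourier} give
\[ 2\deg(Y,\fs)=\deg(X,\fs')
=2\,|n_g|\,\Bigl|\sum_{\fs(\bp)=\fs}\epsilon(\bp)\Bigr| . \]
Finally, apply this identity to a splitting of $S^3$ of genus $g$. Since
$\deg(S^3)=1$, it gives $|n_g|=1$. This completes the proof of Theorem
\ref{main}.
\QED

\subsection{Knots}

Let $Y$ be the double branched cover of a knot in $S^3$. The group
$\Gamma=H_1(Y,\ZZ)$ has odd order, and $\tau$ acts on it by inversion.
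Every $Spin_c$ structure has a unique real structure \cite{GM}, and it
is even. If $\fs_*$ is the spin structure, then $\deg(Y,\fs_*)$ is
Miyazawa's invariant of the knot.

Let $\Delta_C(t)\in\ZZ[\Gamma][t^{\pm1}]$ be the Alexander polynomial of
the lifted knot $C\subset Y$. By this we mean the Reidemeister torsion
of its exterior relative to a meridian, normalized as the determinant of
the relative boundary matrix. The coefficients are given by the
inclusion into $Y$ and by the linking number with $C$. We write $\doteq$
for equality in $\ZZ[\Gamma]$ up to a sign and an element of $\Gamma$.

Choose a Seifert surface of positive genus whose complement is a
handlebody. Its preimage is a Heegaard surface
$\Sigma=F\sqcup C\sqcup\tau F$ of even genus $g$. Order the line
$I=C\setminus z$ by the boundary orientation of $F$. In the covering of
$Y$ with group $\Gamma$, choose lifts $\tilde I$ and $\tilde\alpha_i$.
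Let $\tilde\tau$ be the lift of $\tau$ that fixes $\tilde I$. We assign
weights in $\pm\Gamma$ to intersection points as follows.

If $p\in\alpha_i\cap\tau\alpha_j$ is not on $C$, its lift to
$\tilde\alpha_i$ lies on $h\tilde\tau\tilde\alpha_j$ for some
$h\in\Gamma$. Put $w(p)=\pm h$, with the sign of
$\alpha_i\cdot\tau\alpha_j$ at $p$. If $x\in\alpha_i\cap I$, its lift to
$\tilde\alpha_i$ lies on some $h\tilde I$. Put $w(x)=\pm h$, with the
sign of $I\cdot\alpha_i$ at $x$. Define
\[
B_{ij}=\sum_{p\in\alpha_i\cap\tau\alpha_j\cap F}w(p)
-\sum_{p\in\alpha_i\cap\tau\alpha_j\cap\tau F}w(p)
+\sum_{\substack{x\in\alpha_i\cap I\\ y\in\alpha_j\cap I}}
\sgn(y-x)\,w(x)w(y).
\]
Since $\tilde\tau h=h^{-1}\tilde\tau$, we have $w(\tau p)=w(p)$. So the
matrix $B$ is skew-symmetric.

\begin{thm}
For every knot in $S^3$ there are signs $\epsilon_h$ such that
\[ \sum_{h\in\Gamma}\epsilon_h\deg(Y,\fs_*+2h)\,h\doteq\Pf B .\]
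Moreover, $(\Pf B)^2\doteq\Delta_C(-1)$.
\label{knots}
\end{thm}

\pf Here $\cR$ is orientable, as in \cite{GM}, \cite{Sr}. We orient it
by listing the points on $I$ in increasing order, and by giving each
conjugate pair the orientation opposite to that of $F$. This is
consistent where two points merge, since it is the orientation of the
real quadratic polynomials by their coefficients.

When $g=2$, a computation in local coordinates shows that the
intersection number of $\cR$ and $\TT_\alpha$ is minus the sign of the
corresponding term of $B_{12}$. In general, list the conjugate pairs of
a generator first, and then its points on $I$ in increasing order. The
intersection number is the sign of the resulting permutation of the
$\alpha_i$, times the product of the contributions of consecutive pairs.
The Pfaffian of the matrix $(\sgn(x_j-x_i))$ is the sign of the
permutation that sorts the $x_i$ \cite{dB}. Expanding $\Pf B$ therefore
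gives
\[ \Pf B=(-1)^{g/2}\sum_\bp\epsilon(\bp)\,h(\bp), \]
where $h(\bp)\in\Gamma$ is the product of the weights, without signs, of
the points of $\bp$ in $F\cup I$.

Regard $\bp$ as a generator of the ordinary diagram
$(\Sigma,\alpha,\tau\alpha)$. Both points of a conjugate pair have the
same weight. A point $x\in I$, regarded as a point of
$\alpha_i\cap\tau\alpha_i$, has weight $w(x)^2$ up to sign. By
\cite[\S 2.6]{OS}, it follows that in additive notation
$\fs(\bp)-\fs(\bq)=\pm2(h(\bp)-h(\bq))$, with a universal sign. That
sign does not matter, because $\tau$ carries $\fs_*+h$ to $\fs_*-h$. The
first formula now follows from Theorem \ref{main}.

For the second formula, build the exterior of $C$ from $U$ and $\tau U$,
joined along $F$ and $\tau F$. With coefficients in $\ZZ[\Gamma]$ and at
$t=-1$, the boundary map relative to a meridian is
\[ H_1(F\cup I,I)\oplus H_1(\tau F\cup I,I)\to
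H_1(U,I)\oplus H_1(\tau U,I), \]
\[ (u,u')\mapsto(u+u',\,u-u'). \]
The bases come from free bases of the fundamental groups. The $\alpha_i$
are part of a free basis of $\pi_1(\Sigma\setminus z)$ whose other
elements give a basis of $\pi_1(U)$. Write $\alpha_i=u_i+u_i'$, with
$u_i$ in $F\cup I$ and $u_i'$ in $\tau F\cup I$. Then
$\Delta_C(-1)\doteq\det M$, where the $i$-th row of $M$ is the class of
$u_i-u_i'$ in $H_1(\tau U,I)$.

To find this class, move the boundary of $u_i-u_i'$ to the initial end
of $I$ by adding $2\sum_xw(x)\,(-\infty,x]$, and intersect with
$\tau\alpha_j$. The crossings away from $I$ give the first two sums in
$B_{ij}$. A pair $x\in\alpha_i\cap I$, $y\in\alpha_j\cap I$ contributes
$-2w(x)w(y)$ if $y<x$, half of this if $y=x$, and zero if $y>x$. Hence
$M=B-vv^T$, where $v_i=\sum_{x\in\alpha_i\cap I}w(x)$. The adjugate of a
skew-symmetric matrix of even size is skew-symmetric. So
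\[ \det M=\det B-v^T{\rm adj}(B)\,v=(\Pf B)^2 . \]
\QED

For the trefoil, $\Gamma$ is cyclic of order three with generator $h$,
and all three degrees are equal to one. The theorem reads
$(h-1+h^{-1})^2=3-h-h^{-1}\doteq\Delta_C(-1)$.

\begin{thebibliography}{99}

\bibitem{Ba} D. Baraglia, {\em Exotic embedded surfaces and involutions
from Real Seiberg-Witten theory}, arXiv:2504.00281.

\bibitem{Br} S. Bradlow, {\em Vortices in holomorphic line bundles over
closed K\"ahler manifolds}, Comm. Math. Phys. 135 (1990).

\bibitem{dB} N.G. de Bruijn, {\em On some multiple integrals involving
determinants}, J. Indian Math. Soc. 19 (1955).

\bibitem{Do} S.K. Donaldson, {\em Topological field theories and
formulae of Casson and Meng-Taubes}, Geom. Topol. Monogr. 2 (1999).

\bibitem{GP} O. Garc\'{\i}a-Prada, {\em A direct existence proof for the
vortex equations over a compact Riemann surface}, Bull. London Math.
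Soc. 26 (1994).

\bibitem{GM} G. Guth, C. Manolescu, {\em Real Heegaard Floer homology},
arXiv:2504.09034.

\bibitem{KM} P. Kronheimer, T. Mrowka, {\em Monopoles and
three-manifolds}, Cambridge University Press, 2007.

\bibitem{KM2} P. Kronheimer, T. Mrowka, {\em Knots, sutures, and
excision}, J. Differential Geom. 84 (2010).

\bibitem{KLT} \c{C}. Kutluhan, Y.-J. Lee, C.H. Taubes, {\em HF=HM},
I--V, Geom. Topol. 24 (2020).

\bibitem{Li1} J. Li, {\em Multi-framed real monopole Floer theory},
arXiv:2606.28596.

\bibitem{Li2} J. Li, {\em Real monopole Floer homology and the Alexander
polynomial}, arXiv:2611.14806.

\bibitem{LM} J. Li, C. Manolescu, {\em Absolute mod-two gradings on
framed real monopole Floer homology}, arXiv:2611.10927.

\bibitem{LMc} R. Lockhart, R. McOwen, {\em Elliptic differential
operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12
(1985).

\bibitem{Ma} M. Marcolli, {\em Seiberg-Witten Floer homology and
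Heegaard splittings}, Internat. J. Math. 7 (1996).

\bibitem{Mk} T. Mark, {\em Torsion, TQFT, and Seiberg-Witten invariants
of 3-manifolds}, Geom. Topol. 6 (2002).

\bibitem{MT} G. Meng, C.H. Taubes, {\em SW = Milnor torsion}, Math. Res.
Lett. 3 (1996).

\bibitem{Mi} J. Miyazawa, {\em A gauge theoretic invariant of embedded
surfaces in 4-manifolds and exotic $P^2$-knots}, arXiv:2312.02041.

\bibitem{MST} J. Morgan, Z. Szab\'o, C.H. Taubes, {\em A product formula
for the Seiberg-Witten invariants and the generalized Thom conjecture},
J. Differential Geom. 44 (1996).

\bibitem{Ng} T. Nguyen, {\em Lagrangian correspondences and Donaldson's
TQFT construction of the Seiberg-Witten invariants of 3-manifolds},
arXiv:1111.3672.

\bibitem{OS} P. Ozsv\'ath, Z. Szab\'o, {\em Holomorphic disks and
topological invariants for closed three-manifolds}, Ann. of Math. 159
(2004).

\bibitem{Sr} E. Srivastava, {\em Absolute $\ZZ/2$ gradings in real
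Heegaard Floer homology}, arXiv:2602.21385.

\bibitem{T} C.H. Taubes, {\em Casson's invariant and gauge theory}, J.
Differential Geom. 31 (1990).

\bibitem{TW} G. Tian, S. Wang, {\em Orientability and real
Seiberg-Witten invariants}, Internat. J. Math. 20 (2009).

\bibitem{Tu} V. Turaev, {\em A combinatorial formulation for the
Seiberg-Witten invariants of 3-manifolds}, Math. Res. Lett. 5 (1998).

\end{thebibliography}

\end{document}
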